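\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}
\def\M{{\cal M}}\def\G{{\cal G}}\def\L{{\cal L}}\def\B{{\cal B}}
\def\O{{\cal O}}\def\U{{\cal U}}\def\D{{\cal D}}
\def\Q{{\bf Q}}\def\V{{\bf V}}\def\P{{\bf P}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\def\qed{\hspace{\fill}$\rule{2mm}{2mm}$}
\title{Subscrolls of an Arbitrary Scroll and Theta Functions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize {\bf Abstract:} We prove a theorem of Borel--Weil--Bott type for the Quot schemes of an arbitrary vector bundle on a curve. It computes their virtual cohomology, with values in a theta line bundle, on the moduli stack of bundles. When the expected dimension is zero, it identifies theta functions with functions on the scheme of maximal subbundles, for every bundle which has finitely many of them. When the expected dimension is negative, it gives a cohomological criterion for the existence of subbundles. In particular, every Segre stratum of codimension one is the theta divisor of a bundle of conformal blocks.\\
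{\bf Mathematics Subject Classifications:} Primary, 14H60; secondary, 14J26, 14D23, 14F17.\\
{\bf Key Words:} Scrolls, Segre invariant, elementary transformation, strange duality.}

\bigskip

{\Large\bf Introduction.} Let $X$ be a smooth complex projective curve of genus $g\geq 2$ with canonical bundle $K$, and let $E$ be a vector bundle of rank $r$ on $X$. A subbundle $G\subset E$ of rank $k$ defines a subscroll $\P(E/G)$ of the scroll $\P(E)$. The {\it Segre invariant} $s_k(E)$ is the minimum of $k\deg E-r\deg G$ over all such $G$. For a ruled surface it is the least self-intersection of a section. We denote by $Q(E)$ the Quot scheme of subsheaves of rank $k$ and degree $d$. Its {\it expected dimension} is
$$
v=v(E)=k\deg E-rd-k(r-k)(g-1),
$$
and it is nonempty exactly when $s_k(E)\leq k(r-k)(g-1)+v$.

Fuentes and Pedreira \cite{FP} obtain every linearly normal special surface scroll by projecting a canonical scroll, and they deduce that it has a special directrix. Behind this lies a basic problem in the classification of scrolls, which goes back to C.~Segre \cite{Se}: to decide which subscrolls a given scroll has, and how many. This is the problem we study. We do not treat the questions on equations and syzygies which also arise from \cite{FP}.

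For a {\it general} bundle the answer is known. The strata defined by $s_k$ were described in \cite{LN} and \cite{RT}. When $v=0$ the scheme $Q(E)$ is finite, and its length is given by the Vafa--Intriligator formula (see \cite{Ox}, \cite{Ho}). As Witten predicted \cite{Wi}, this length is a Verlinde number, that is, the dimension of a space of theta functions. Belkale \cite{Be} and Marian and Oprea \cite{MO} derived strange duality from this equality of numbers.

We replace the equality by an isomorphism which holds for {\it every} bundle and every value of $v$. Let $\M$ be the stack of bundles of rank $k$ and degree $d$, and let $\G$ be the universal bundle on $\M\times X$. Call $p$ and $q$ the projections to $\M$ and to $X$. For a coherent sheaf $W$ on $X$, put $P_W=Rp_*(\G^\vee\otimes W)$. We fix a line bundle $\beta$ on $X$ with $H^0(\beta)=H^1(\beta)=0$ and define
$$
\L_E=\det Rp_*(\beta\otimes\det\G\otimes\det E^{-1})^{-1}\otimes(\det P_{\O})^{-(r-k)}.
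$$
This is a theta line bundle of level $r-k$ on $\M$. It depends only on the rank and the determinant of $E$. Finally, $\Q(E)$ denotes $Q(E)$ with its natural derived structure. The two coincide wherever the dimension is the expected one.

\medskip
{\bf Main Theorem.} {\it Let $E$ be any vector bundle of rank $r\geq k$. Let $y_1,\dots,y_i$ be $i\geq0$ points of $X$, not necessarily distinct, and let $\B=\L_E\otimes\G^\vee_{y_1}\otimes\dots\otimes\G^\vee_{y_i}$. There is a natural isomorphism
$$
R\Gamma(\M,\B\otimes\Sym^{i-v}P_E^\vee)\ \cong\ R\Gamma(\Q(E),\B).
$$
In particular, $R\Gamma(\Q(E),\B)=0$ when $i<v$.}
\medskip

No stability or transversality is assumed. For $0<k<r$ and $i=0$ we obtain the following consequences.
\begin{enumerate}
\item If $v=0$ and $Q(E)$ is finite, reduced or not, the restriction $H^0(\M,\L_E)\to H^0(Q(E),\L_E)$ is bijective. The proof uses neither the Verlinde formula nor the Vafa--Intriligator formula.
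\item If $v=-1$, the spaces $H^0(\M,\L_E\otimes\G_y)$ form a vector bundle $T$ on $X$, the bundle of conformal blocks with one marked point, and
$$
s_k(E)\leq k(r-k)(g-1)-1\iff\Hom(T,E)\neq0.
$$
When $Q(E)$ is finite, its length is $\dim\Hom(T,E)$.
\item If $v<0$, then $Q(E)$ is empty if and only if $\L_E\otimes\Sym^{-v}P_E^\vee$ has no cohomology on $\M$.
\end{enumerate}
The last two statements do for the Segre invariants what the criteria of Faltings \cite{Fa} and Hein \cite{He} do for semistability.

The cohomology of tautological bundles on Quot schemes of torsion quotients, that is, for $r=k$, is studied in \cite{MOS} and \cite{MN}. Computing theta functions on a space of pairs is an idea of Thaddeus \cite{Th}. The Main Theorem has the form of the quantization theorems of \cite{Te} and \cite{HL}, although it depends on the choice of $\beta$ and not only on weights (Remark \ref{beta}). A line bundle without cohomology plays a similar role in the determinantal representations of secant varieties of \cite{AKP}, which are close to the case $r=2$, $v=-1$.

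The contents of the sections are as follows.

In $\S1$ we describe how $\Q(E)$ and $\L_E$ behave under two operations: an elementary transformation, and the quotient by a line subbundle.

In $\S2$ we prove the vanishing for $i<v$. The second operation reduces it to the case $r=k$, where it follows from Bott's theorem by induction on the colength.

In $\S3$ we deduce the Main Theorem, using the first operation.

In $\S4$ we treat the case $v=0$.

In $\S5$ we treat the case $v<0$. For $k=1$, and so for ruled surfaces, we also show that a single bundle of Raynaud detects the strata of every codimension.

\section{The schemes of subsheaves of a vector bundle.}

We use only the elementary part of derived geometry (see \cite{To}). The derived zero locus of a section of a vector bundle $\U$ has the Koszul complex as its structure sheaf. This has a finite filtration with quotients $\wedge^a\U^\vee[a]$. On such a locus, $H^t$ means hypercohomology. We omit pullbacks and constant one-dimensional factors from the notation.

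The stack $\M$ is smooth of dimension $k^2(g-1)$, and $P_W$ is a perfect complex of amplitude $[0,1]$. The derived stack
$$
\V_W=\Spec_\M\Sym P_W^\vee
$$
parameterizes the maps $G\to W$. We define $\Q(E)\subset\V_E$ as the open part where the map is injective. Its underlying scheme is the projective scheme $Q(E)$, and its tangent complex at $G$ is $R\Hom(G,E/G)$. Locally it is the derived zero locus of $f$ functions on a smooth variety of dimension $v+f$, for some $f$.

An exact sequence $0\to W'\to W\to W''\to0$ gives a triangle $P_{W'}\to P_W\to P_{W''}$. This has two formal consequences.
\begin{enumerate}
\item[(Z1)] $\V_{W'}$ is the derived zero locus in $\V_W$ of a section of $P_{W''}$. If $W''$ is a torsion sheaf, $P_{W''}$ is a vector bundle.
\item[(Z2)] Over the open part of $\V_{W''}$ where $\Hom(G,W')=0$, the complex $P_{W'}[1]$ is a vector bundle, and $\V_W$ is the derived zero locus of one of its sections.
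\end{enumerate}

Scalar automorphisms of $G$ act on every sheaf on $\M$. Thus $\G_y$ and $P_W^\vee$ have {\it weight} $1$. By Riemann--Roch, the weight of $\L_E$ is
$$
k(\deg E-d)-(r-k)\bigl(d+k(g-1)\bigr)=v(E).
$$
Summands of nonzero weight have no cohomology. Hence, if $\B$ is a vector bundle of weight $-j$,
\begin{equation}\label{weight}
R\Gamma(\V_W,\B)=R\Gamma(\M,\B\otimes\Sym^jP_W^\vee),
\end{equation}
which is zero for $j<0$. The map in the Main Theorem is the restriction from $\V_E$ to $\Q(E)$.

\begin{lemma}\label{det}
If $[E]=[E_1]+[W]$ in the Grothendieck group of $X$, then $\L_E\cong\L_{E_1}\otimes\det P_W^{-1}$.
\end{lemma}
{\bf Proof:} The definition of $\L_E$ makes sense for any class in the Grothendieck group, and $\det P_W$ is multiplicative in $W$. So it is enough to check the generators $W=\O$ and $W=\O_y$. For $W=\O$ the formula is the definition. For $W=\O_y$ we have $\det P_W^{-1}=\det\G_y$. The formula then follows from
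$$
\det Rp_*(A(-y))^{-1}\cong(\det Rp_*A)^{-1}\otimes A_y,
$$
applied to the line bundle $A=\beta\otimes\det\G\otimes\det E_1^{-1}$. \qed

\medskip
The next lemma is needed only in $\S4$ and $\S5$. It uses Hirschowitz's theorem (\cite{Hi}; \cite{RT}, Theorem 1.2): if $G$ and $F$ are general bundles of given ranks and degrees and $\chi(G^\vee\otimes F)\leq0$, then $\Hom(G,F)=0$.

\begin{lemma}\label{general}
Suppose that $k<r$ and $v(E)\leq0$.
\begin{enumerate}
\item There is a bundle $E_0$, with the rank and determinant of $E$, such that $Q(E_0)$ is finite. If $v<0$ we can take $Q(E_0)$ empty.
\item Every pair $G\subset E$ in $Q(E)$ is a limit of pairs $G_t\subset E_t$ with $\det E_t\cong\det E$ and $\Hom(G_t,E_t/G_t)=0$.
\end{enumerate}
\end{lemma}
{\bf Proof:} The stack of pairs $G\subset E$ of the given numerical type is open in the stack of extensions $0\to G\to E\to F\to0$. It is therefore smooth, of relative dimension $-\chi(F,G)$, over the stack of pairs $(G,F)$. The latter is smooth and irreducible, and its general $F$ is locally free. So the stack of pairs $G\subset E$ has dimension $r^2(g-1)+v$. The stack of bundles $E$ has dimension $r^2(g-1)$, and this gives (1). Since $\chi(G,F)=v$, Hirschowitz's theorem gives (2). In both cases we adjust the determinant by twisting with an $r$-th root of a line bundle of degree zero. \qed

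\section{The vanishing theorem.}

\begin{teo}\label{vanishing}
Let $E$ be a vector bundle of rank $r\geq k$. If $0\leq i<v(E)$, then for all points $y_1,\dots,y_i\in X$,
$$
R\Gamma(\Q(E),\L_E\otimes\G_{y_1}^\vee\otimes\dots\otimes\G^\vee_{y_i})=0.
$$
\end{teo}

We first note that this implies an apparently stronger statement.

\begin{lemma}\label{integrate}
Suppose that Theorem \ref{vanishing} holds for $E$, and let $i<v(E)$. For all coherent sheaves $W_1,\dots,W_i$ on $X$,
$$
R\Gamma(\Q(E),\L_E\otimes P_{W_1}\otimes\dots\otimes P_{W_i})=0.
$$
\end{lemma}
{\bf Proof:} Let $C$ be the derived direct image of $\L_E\otimes(\G^\vee)^{\boxtimes i}$ under $\Q(E)\times X^i\to X^i$. It is a perfect complex. Its derived fibres vanish by hypothesis, so $C=0$. By the K\"unneth and projection formulas, the complex in the statement is $R\Gamma(X^i,C\otimes(W_1\boxtimes\dots\boxtimes W_i))$. \qed

\begin{prop}\label{torsion}
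Theorem \ref{vanishing} holds when $r=k$.
\end{prop}
{\bf Proof:} Put $n=\deg E-d$, so that $v=kn$. The quotients $E/G$ are torsion sheaves of length $n$. Hence $\Ext^1(G,E/G)=0$, and $\Q(E)$ is a smooth scheme $Q_n$ of dimension $kn$. The determinant of $\G\to E$ defines a divisor $\D\subset Q_n\times X$, and with it a map $h:Q_n\to X_n$ to the symmetric product. We have
$$
\L_E=\det Rp_*(\beta(-\D))^{-1}=h^*\det\beta^{[n]},
$$
where $\beta^{[n]}$ is the tautological bundle on $X_n$. Call this line bundle $\L_n$. We argue by induction on $n$ and, for fixed $n$, on $i$. For $n\leq0$ there is nothing to prove.

\medskip
\underline{Case 1: $i=0$.} Consider the variety of chains $G_n\subset\dots\subset G_0=E$ in which every step has colength one. It is an iterated projective bundle over $X^n$, and it maps onto $Q_n$ by a generically finite map $\phi$. By the trace, $\O_{Q_n}$ is a direct summand of $R\phi_*\O$. Since $X^n\to X_n$ is finite, we get $R^th_*\O=0$ for $t>0$. The general fibre of $h$ is $(\P^{k-1})^n$, so $h_*\O=\O$. Therefore
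$$
R\Gamma(Q_n,\L_n)=R\Gamma(X_n,\det\beta^{[n]}).
$$
The right hand side is the alternating part of $R\Gamma(X^n,\beta^{\boxtimes n})$, which is zero.

\medskip
\underline{Case 2: $0<i<kn$.} Put $y=y_i$. On the bundle of lines $\lambda\subset\G_y$ over $Q_n$, let $Y$ be the zero scheme of $\lambda\to E_y$. Let $\iota:Y\to Q_n$ be the projection.

A line in $G_y$ is the same as an elementary transformation $G\subset G'$ of colength one at $y$. The line maps to zero in $E_y$ exactly when $G'\subset E$. Thus $Y$ is also the bundle of lines $\ell\subset(\G'_y)^\vee$ over $Q_{n-1}$, where $\G'$ is the universal subsheaf and $\ell=(G'/G)^\vee\cong\lambda^{-1}$. Call this second projection $\pi$.

In particular $Y$ has the expected codimension $k$, so the Koszul complex resolves $\lambda^{-1}|_Y$. Its terms are $\wedge^aE_y^\vee\otimes\lambda^{a-1}$ for $0\leq a\leq k$. The terms with $a\geq2$ have no direct images on $Q_n$. We obtain a triangle
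$$
E_y^\vee\otimes\O\longrightarrow\G_y^\vee\longrightarrow R\iota_*\ell .
$$
Tensor it with $\L_n\otimes\G^\vee_{y_1}\otimes\dots\otimes\G^\vee_{y_{i-1}}$. The first term has no cohomology, by induction on $i$. It remains to prove that
\begin{equation}\label{onY}
R\Gamma\bigl(Y,\ell\otimes\iota^*(\L_n\otimes\G^\vee_{y_1}\otimes\dots\otimes\G^\vee_{y_{i-1}})\bigr)=0.
\end{equation}

Write $H=(\G'_y)^\vee$. On $Y$ we have $\D=\D'+y$, and therefore
$$
\iota^*\L_n=\pi^*(\L_{n-1}\otimes\det H^{-1}).
$$
If $z\neq y$, then $\iota^*\G_z=\pi^*\G'_z$. The bundle $\iota^*\G_y^\vee$ is an extension of $\ell$ by $H/\ell$. Let $e$ be the number of the points $y_1,\dots,y_i$ which are equal to $y$. The factors of (\ref{onY}) located at $y$, including $\ell$, have a filtration with quotients
$$
S_\mu(H/\ell)\otimes\ell^{\,b},\qquad b\geq1,\quad|\mu|+b=e.
$$
Here $S_\mu$ is the Schur functor of a partition $\mu$ with at most $k-1$ parts.

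We now apply Bott's theorem to $\pi$. Consider the sequence
$$
(\mu_1+k-1,\ \dots,\ \mu_{k-1}+1,\ b).
$$
If two entries coincide, the derived direct image is zero. Otherwise it is a shift of $S_\nu H$, where $\nu+(k-1,\dots,1,0)$ is the decreasing rearrangement of the sequence. All the entries are at least $1$, so $\nu_k\geq1$. Consequently $e\geq k$, and $S_\nu H\otimes\det H^{-1}$ is a direct summand of $H^{\otimes(e-k)}$.

So (\ref{onY}) is filtered by shifts of direct summands of complexes
$$
R\Gamma\bigl(Q_{n-1},\L_{n-1}\otimes(\G'_{z_1})^\vee\otimes\dots\otimes(\G'_{z_{i-k}})^\vee\bigr).
$$
Since $i-k<k(n-1)$, they vanish by induction on $n$. \qed

\begin{lemma}\label{line}
If $r>k$, there is a line subbundle $U\subset E$ such that:
\begin{enumerate}
\item $G\cap U=0$ for every $G\in Q(E)$.
\item $\Hom(G,U)=0$ for every $G\in Q(E/U)$.
\end{enumerate}
\end{lemma}
{\bf Proof:} The saturations $\overline G$ of the sheaves $G\in Q(E)$ are parameterized by a scheme of finite type. Take an integer $N$ greater than its dimension, and distinct points $z_1,\dots,z_N$. For each $\overline G$, the condition that a line $u_a\subset E_{z_a}$ lie in $\overline G_{z_a}$ has codimension $r-k\geq1$. So if $u_1,\dots,u_N$ are general, no $\overline G$ contains all of them. A sufficiently positive twist of $E$ has a section which spans $u_a$ at $z_a$ for every $a$. The line subbundle $U$ which it generates satisfies (1).

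Suppose that $G\in Q(E/U)$ has a nonzero map to $U$. Its kernel has rank $k-1$ and degree at least $d-\deg U$. The inverse image of this kernel in $E$ has rank $k$ and degree at least $d$, and it contains $U$. Any of its subsheaves of rank $k$ and degree $d$ contradicts (1). \qed

\medskip
{\bf Proof of Theorem \ref{vanishing}:} We use induction on $r$, starting from Proposition \ref{torsion}. Let $r>k$, take $U$ as in Lemma \ref{line}, and put $E_1=E/U$.

By part (1) of the lemma, $\Q(E)$ is the inverse image of $\Q(E_1)$ in $\V_E$. By part (2) and (Z2), it is the derived zero locus in $\Q(E_1)$ of a section of the vector bundle $\U=P_U[1]$. The rank of $\U$ is $f=v(E_1)-v(E)$. Lemma \ref{det} gives $\L_E=\L_{E_1}\otimes\det\U$, so
$$
\L_E\otimes\wedge^a\U^\vee=\L_{E_1}\otimes\wedge^{f-a}\U.
$$
Hence the complex in the theorem is filtered by shifts of
$$
R\Gamma(\Q(E_1),\L_{E_1}\otimes\wedge^{f-a}\U\otimes\G^\vee_{y_1}\otimes\dots\otimes\G^\vee_{y_i}),\qquad0\leq a\leq f.
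$$
Up to a shift, $\wedge^{f-a}\U$ is a direct summand of $P_U^{\otimes(f-a)}$. Moreover $\G_y^\vee=P_{\O_y}$. The total number of factors is $f-a+i<v(E_1)$. So all these complexes vanish, by induction and Lemma \ref{integrate}. \qed

\begin{rem}\label{beta}
{\em The hypothesis on $\beta$ cannot be weakened to $\deg\beta=g-1$. For $r=k$, $n=1$ and $i=0$, the complex in Theorem \ref{vanishing} is $R\Gamma(X,\beta)$.}
\end{rem}

\section{The comparison theorem.}

Fix a point $x\in X$. We first show that, in a given range of degrees, the maps which are not injective can be ignored once $E$ is twisted enough.

\begin{lemma}\label{approx}
Let $E$ be a bundle of rank at least $k$, and let $j,N\geq0$. For $m\gg0$ the bundle $E'=E(mx)$ has the following property. For every smooth affine variety $S$, and every vector bundle $\B$ on $\M\times S$ of weight at least $-j$, the restriction
$$
H^t(\V_{E'}\times S,\B)\longrightarrow H^t(\Q(E')\times S,\B)
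$$
is bijective for $t\leq N$.
\end{lemma}
{\bf Proof:} The factor $S$ does not change any of the codimensions below, so we omit it. Put $h=h^0(E\otimes E^\vee\otimes K)$.

The Harder--Narasimhan stratum of $\M$ with ranks $k_a$ and slopes $\mu_1>\mu_2>\cdots$ has codimension
$$
\sum_{a<a'}k_ak_{a'}(\mu_a-\mu_{a'}+g-1)\geq\mu_1-d/k.
$$
By bounding $\mu_1$, we obtain an open substack $\M^\circ$ of finite type whose complement has codimension at least $b=N+j+h+2$. Let $\V^\circ$ and $\Q^\circ$ be the parts of $\V_{E'}$ and $\Q(E')$ over $\M^\circ$. It suffices to show that the following three restrictions are bijective for $t\leq N$.

\begin{enumerate}
\item {\it From $\V_{E'}$ to $\V^\circ$.} By (\ref{weight}), we are restricting a perfect complex of amplitude $[-j,0]$ from the smooth stack $\M$ to $\M^\circ$. Its cohomology with supports in the complement vanishes in degrees less than $b-j$, and $b-j\geq N+2$.

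\item {\it From $\V^\circ$ to $\Q^\circ$.} Take a reduced divisor $Z$ of degree $N+2$ on $X$. For $m\gg0$ we have $H^1(G^\vee\otimes E'(-Z))=0$ for every $G\in\M^\circ$. Then $\V^\circ$ is a vector bundle over $\M^\circ$, and $\Hom(G,E')$ surjects onto $\Hom(G|_Z,E'|_Z)$. A map which is not injective drops rank at every point of $Z$. So the complement of $\Q^\circ$ has codimension at least $N+2$ in the smooth stack $\V^\circ$.

\item {\it From $\Q(E')$ to $\Q^\circ$.} If $G\subset E'$, then
$$
\dim\Ext^1(G,E')=h^0(G\otimes E'^\vee\otimes K)\leq h^0(E'\otimes E'^\vee\otimes K)=h.
$$
So the fibres of $Q(E')\to\M$ have dimension at most $\chi(G,E')+h$. The complement of $\Q^\circ$ therefore has dimension at most $v(E')-b+h$. Locally, $\Q(E')$ is given by a Koszul complex of some length $f$ on a smooth variety of dimension $v(E')+f$. Hence cohomology with supports in this complement vanishes in degrees less than $b-h$, and $b-h\geq N+2$. \qed
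\end{enumerate}

{\bf Proof of the Main Theorem:} Put $j=i-v(E)$, so that $\B$ has weight $-j$. If $j<0$, the statement is Theorem \ref{vanishing}. Suppose that $j\geq0$. By (\ref{weight}), we must show that the restriction
$$
\rho:R\Gamma(\V_E,\B)\longrightarrow R\Gamma(\Q(E),\B)
$$
is an isomorphism.

Fix $N$, take $E'=E(mx)$ as in Lemma \ref{approx}, and let $\tau=E'/E$. Then $P_\tau$ is a vector bundle of rank $f=v(E')-v(E)$. By (Z1), $\V_E$ is the derived zero locus of a section of $P_\tau$ in $\V_{E'}$. The same section defines $\Q(E)$ in $\Q(E')$. So $\rho$ has a finite filtration whose quotients are the maps
$$
\rho_a:R\Gamma(\V_{E'},\B\otimes\wedge^aP_\tau^\vee)[a]\longrightarrow R\Gamma(\Q(E'),\B\otimes\wedge^aP_\tau^\vee)[a],\qquad0\leq a\leq f.
$$

Suppose that $a>j$. The source of $\rho_a$ is zero by (\ref{weight}), since the weight $a-j$ is positive. For the target, Lemma \ref{det} gives
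$$
\B\otimes\wedge^aP_\tau^\vee=\L_{E'}\otimes\wedge^{f-a}P_\tau\otimes\G_{y_1}^\vee\otimes\dots\otimes\G_{y_i}^\vee.
$$
Here $f-a+i=v(E')+j-a<v(E')$. So the target is zero by Theorem \ref{vanishing} and Lemma \ref{integrate}.

Suppose that $a\leq j$. By Lemma \ref{approx}, $\rho_a$ is bijective on cohomology in degrees at most $N-j$.

It follows that the cone of $\rho$ has no cohomology in degrees less than $N-j$. Neither $\rho$ nor $j$ depends on $N$, so the cone is zero. \qed

\section{Maximal subbundles and strange duality.}

From now on $0<k<r$. We fix a line bundle $\Lambda$, consider the bundles $E$ of rank $r$ with $\det E\cong\Lambda$, and write $\L$ for the line bundle $\L_E$, which is the same for all of them.

\begin{teo}\label{zero}
Suppose that $v=0$. For every bundle $E$:
\begin{enumerate}
\item $H^0(\Q(E),\L)=H^0(\M,\L)$, and $H^t(\Q(E),\L)=0$ for $t\neq0$.
\item If $Z$ is the union of the zero-dimensional connected components of the scheme $Q(E)$, the restriction $H^0(\M,\L)\to H^0(Z,\L)$ is surjective.
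\item If $Q(E)$ is finite, the restriction $H^0(\M,\L)\to H^0(Q(E),\L)$ is bijective.
\end{enumerate}
\end{teo}
{\bf Proof:} The Main Theorem gives $R\Gamma(\M,\L)\cong R\Gamma(\Q(E),\L)$. Along $Z$ the dimension is the expected one, so $Z$ is an open and closed part of $\Q(E)$. This proves (2) and (3). Applying the isomorphism to the bundle $E_0$ of Lemma \ref{general}, we see that $R\Gamma(\M,\L)$ is concentrated in degree zero. This proves (1). \qed

\medskip
Let $G_a\in Q(E)$ and $F_a=E/G_a$. Since $v=0$, the complexes $P_{F_a}$ and $Rp_*(\beta\otimes\det\G\otimes\det G_a^{-1})$ have rank zero. So the inverse of the determinant of each has a canonical section. By Lemma \ref{det}, the product of the two sections is a section $\theta_a$ of $\L$. It vanishes at $G$ exactly when
$$
\Hom(G,F_a)\neq0\qquad\mbox{or}\qquad H^0(\beta\otimes\det G\otimes\det G_a^{-1})\neq0.
$$

\begin{cor}\label{basis}
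If $v=0$ and $Q(E)$ is finite and reduced, the sections $\theta_a$ form a basis of $H^0(\M,\L)$.
\end{cor}
{\bf Proof:} The tangent space $\Hom(G_a,F_a)$ is zero and $H^0(\beta)=0$, so $\theta_a(G_a)\neq0$. If $b\neq a$, the composition $G_b\to E\to F_a$ is not zero, so $\theta_a(G_b)=0$. Now apply Theorem \ref{zero}. \qed

\begin{rem}
{\em This diagonal argument is due to Belkale \cite{Be} and Marian and Oprea \cite{MO}. By itself it shows that the sections are independent. The difficult point in their proofs of strange duality is that there are enough of them, and they establish it by an enumerative computation. Here it follows from Theorem \ref{zero}.}
\end{rem}

\section{The Segre strata.}

\begin{teo}\label{strata}
Suppose that $v=-c<0$. For every bundle $E$,
$$
s_k(E)\leq k(r-k)(g-1)-c\iff R\Gamma(\M,\L\otimes\Sym^cP_E^\vee)\neq0.
$$
If $Q(E)$ is finite, its length is $\dim H^0(\M,\L\otimes\Sym^cP_E^\vee)$.
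\end{teo}
{\bf Proof:} By the Main Theorem, the complex is $R\Gamma(\Q(E),\L)$. It is zero if $Q(E)$ is empty. If $Q(E)$ is finite, its cohomology in degree zero is $H^0(Q(E),\L)$.

Suppose that $G\in Q(E)$, and deform the pair as in Lemma \ref{general}. For general $t$, the point $G_t$ is isolated in $Q(E_t)$, so $R\Gamma(\Q(E_t),\L)\neq0$. These complexes are the derived fibres of a perfect complex on the base of the deformation. By semicontinuity, $R\Gamma(\Q(E),\L)\neq0$. \qed

\medskip
In codimension one the criterion can be expressed on the curve itself.

\begin{teo}\label{divisor}
Suppose that $v=-1$. Then $T=q_*(\L\otimes\G)$ is a semistable vector bundle on $X$ with fibres $T_y=H^0(\M,\L\otimes\G_y)$. For every bundle $E$:
\begin{enumerate}
\item $\chi(T^\vee\otimes E)=0$.
\item $\Hom(T,E)\neq0$ if and only if $s_k(E)\leq k(r-k)(g-1)-1$.
\item If $Q(E)$ is finite, $\Hom(T,E)\cong H^0(Q(E),\L)^\vee$.
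\end{enumerate}
\end{teo}
{\bf Proof:} Put $T^t=R^tq_*(\L\otimes\G)$. The bundle $\L\otimes\G$ has weight zero. We apply Lemma \ref{approx} to the affine open subsets $S\subset X$. It shows that each $T^t$ can be computed on $\Q(E')\times X$ for a suitable $E'$. So $T^t$ is coherent.

By Serre duality, $P_E^\vee=Rp_*(\G\otimes E^\vee\otimes K)[1]$. The Main Theorem and the Leray spectral sequence of $q$ give exact sequences
\begin{equation}\label{leray}
0\to H^1(T^t\otimes E^\vee\otimes K)\to H^t(\Q(E),\L)\to H^0(T^{t+1}\otimes E^\vee\otimes K)\to0.
\end{equation}

If $Q(E)$ is empty, all the groups in (\ref{leray}) vanish. In particular
$$
\Hom(T,E)=H^1(T\otimes E^\vee\otimes K)^\vee=0.
$$
By Lemma \ref{general}, there is a bundle $E_0$ with $Q(E_0)$ empty. Since $T^t\otimes E_0^\vee\otimes K$ has no cohomology, each $T^t$ is locally free and semistable, and $\chi(T^t\otimes E^\vee\otimes K)=0$ for every $E$. This proves (1). Since $T^1$ has no torsion, the sequence $0\to\G(-y)\to\G\to\G_y\to0$ identifies the fibres of $T$.

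Suppose that $Q(E)$ is finite. Then $H^1(\Q(E),\L)=0$, so $H^1(T^1\otimes E^\vee\otimes K)=0$. The Euler characteristic is zero, so $H^0(T^1\otimes E^\vee\otimes K)=0$ too. Now (\ref{leray}) with $t=0$ gives (3).

It remains to show that $\Hom(T,E)\neq0$ whenever there is some $G\in Q(E)$. By Lemma \ref{general} and semicontinuity, we may suppose that $\Hom(G,E/G)=0$. Then $\Ext^1(G,E/G)$ has dimension one. The component of $\Q(E)$ at $G$ is therefore the derived zero locus of the zero function on a point, and it has nonzero cohomology in degree $-1$. By (\ref{leray}) with $t=-1$, we get $H^0(T\otimes E^\vee\otimes K)\neq0$. The conclusion follows from (1). \qed

\medskip
We finish with the case $k=1$. Let $J=\Pic^d(X)$, let $\Theta$ be a theta divisor on $J$, and let $\G$ now be the Poincar\'e bundle which is trivial on $J\times\{x\}$. For a line bundle $L$ algebraically equivalent to $r\Theta$, put $T_L=q_*(L\otimes\G)$. Up to duality and twist, this is the bundle of rank $r^g$ introduced by Raynaud \cite{Ra}. It detects the strata of every codimension.

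\begin{prop}\label{raynaud}
Given $r\geq2$, $\Lambda$ and $d$, let $L$ be general in the algebraic class of $r\Theta$. A bundle $E$ of rank $r$ and determinant $\Lambda$ contains a line bundle of degree $d$ if and only if $\Hom(T_L,E)\neq0$.
\end{prop}
{\bf Proof:} Each $L\otimes\G_y$ is globally generated on $J$. So evaluation at $G\in J$ gives a surjection $T_L\to G$. This proves one implication.

Suppose that $Q(E)$ is empty. Then $F=R^1p_*(\G^\vee\otimes E)$ is a vector bundle on $J$, and
$$
\Hom(T_L,E)^\vee=H^1(J\times X,L\otimes\G\otimes E^\vee\otimes K)=H^1(J,L\otimes F^\vee).
$$
We may suppose that $F$ has positive rank $n+1$. Its determinant is algebraically equivalent to $r\Theta$ and depends only on $r$ and $\Lambda$. Thus $\alpha=L\otimes\det F^{-1}$ is a general point of $\Pic^0(J)$, and $L\otimes F^\vee=\alpha\otimes\wedge^nF$. So our group is a direct summand of
$$
H^{n+1}\bigl(J\times X^n,\alpha\otimes(\G^\vee\otimes E)^{\boxtimes n}\bigr).
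$$

We project to $X^n$. The direct images vanish in degrees greater than $g$. They are supported on the set of points $(y_1,\dots,y_n)$ with $\G_{y_1}\otimes\dots\otimes\G_{y_n}\cong\alpha$. This set is a general fibre of a map $X^n\to\Pic^0(J)$, so it is empty or has dimension $n-g$. Hence there is no cohomology in degree $n+1$. \qed

\begin{rem}
{\em Let $\gamma:C\to X$ be a double cover and $M$ a line bundle on $C$. The ruled surfaces $\P(\gamma_*M)$ are the elementary transforms of a canonical ruled surface considered in \cite{FP}, $\S2$. By Proposition \ref{raynaud} and the projection formula, $\P(\gamma_*M)$ has a section of self-intersection at most $\deg\gamma_*M-2d$ if and only if $H^0(C,M\otimes\gamma^*T_L^\vee)\neq0$ for general $L$.}
\end{rem}

\end{document}
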